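# Counting solutions of Khinchin's inequality on translation surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marchese proved a Khinchin dichotomy for each bundle of saddle connections on almost every translation surface. Under his hypothesis on the approximating function, we prove an asymptotic formula for the number of solutions in each bundle, on *every* surface, in almost every direction. For almost every surface, with respect to any ergodic $SL_2(\mathbb R)$-invariant measure, we remove all monotonicity assumptions and prove Schmidt's counting theorem for arbitrary Borel sets. We also answer Marchese's question on punctured tori.

## 1. Introduction

Our translation surfaces have area one and labelled singular points $\Sigma=\{p_1,\dots,p_r\}$ with cone angles $2\pi k_i$. Marked points ($k_i=1$) are allowed. A *frame* is a choice of an outgoing horizontal separatrix $S_i$ at each $p_i$.

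An oriented saddle connection from $p_j$ to $p_i$ has *label* $(j,i,m,l)$ if the counterclockwise angles from $S_j$ to its initial germ and from $S_i$ to its terminal germ lie in $[2\pi(m-1),2\pi m)$ and $[2\pi(l-1),2\pi l)$. The saddle connections with a given label form a *bundle* [Ma].

For a set $B$ of labels, let $B(Y)$ be the set of saddle connections of $Y$ with label in $B$. Let $N_B(Y,A)$ count those with holonomy in $A\subset\mathbb R^2$. We write $N(Y,A)$ when $B$ contains all labels, and $|A|$ for area.

Let $G=SL_2(\mathbb R)$ and $g_t=\operatorname{diag}(e^t,e^{-t})$, and let $r_\theta$ be the counterclockwise rotation. Carrying frames along continuously gives an action of a finite cover $\hat G$ of $G$ on each stratum $\hat{\mathcal H}$ of framed surfaces. For $\varphi:[1,\infty)\to[0,\infty)$ put
$$A_\varphi(R)=\{v:\ 1\le |v|\le R,\ |\operatorname{Re}v|<\varphi(|v|)\},\qquad \Phi(R)=\int_1^R\varphi(t)\,dt .$$

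### Previous results

* **Marchese [Ma]** assumes that $t\varphi(t)$ decreases. For Masur–Veech almost every $Y$, every bundle has infinitely many holonomies in $A_\varphi(\infty)$ if $\Phi(\infty)=\infty$, and finitely many otherwise. On an arbitrary torus with $r$ marked points he obtains $2r-1$ such bundles in almost every direction, and asks whether this is optimal.
* **Chaika [Ch] and Marchese–Treviño–Weil [MTW]** prove the dichotomy for monotone approximating functions on every surface in almost every direction; [MTW] also treats Hausdorff measures. They do not prescribe the bundle or count solutions.
* **Athreya–Parrish–Tseng [APT]** count solutions for $\varphi(t)=b/t$ on almost every surface, for any ergodic invariant measure. **Nevo–Rühr–Weiss [NRW]** count with a power saving in dilated sectors and ellipses, again on almost every surface.
* Counting in arbitrary increasing families of Borel sets is due to **Schmidt [Sc]** for lattices. **Burrin–Fairchild [BF]** and **Kelmer–Yu [KY]** prove it for almost every point in the orbit of a *Veech* surface.

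### New results

**Theorem A.** *Let $X$ be any framed translation surface and $B$ any set of labels. There is a constant $c_B(X)\ge0$, depending only on $B$ and the orbit closure of $X$, with the following property. If $t\varphi(t)$ is nonincreasing and $\Phi(\infty)=\infty$, then for almost every $\theta$*
$$\lim_{R\to\infty}\frac{N_B(r_\theta X,A_\varphi(R))}{\Phi(R)}=4c_B(X).$$
*Moreover, $c_B(X)>0$ if and only if $B(X)\neq\emptyset$.*

**Theorem B.** *Let $B(X)\ne\emptyset$, and assume only that $\varphi$ is nonincreasing. For almost every $\theta$, the number $N_B(r_\theta X,A_\varphi(\infty))$ is finite if $\Phi(\infty)<\infty$ and infinite otherwise.*

**Theorem C.** *Let $\nu$ be any ergodic $\hat G$-invariant probability measure on $\hat{\mathcal H}$, with Siegel–Veech constant $c$.*

*(i) There are $\kappa,C>0$ such that every Borel set $A$ with $1\le|A|<\infty$ satisfies*
$$\int\big(N(Y,A)-c|A|\big)^2\,d\nu(Y)\le C|A|^{2-\kappa}.$$
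*For every increasing family $(A_R)_{R\ge1}$ of Borel sets with finite areas tending to infinity, and $\nu$-almost every $Y$,*
$$N(Y,A_R)=c|A_R|+O\big(|A_R|^{1-\kappa/4}\big)\qquad(R\to\infty).$$

*(ii) For every $B$, the variance of $N_B(\cdot,A)$ is $o(|A|^2)$ as $|A|\to\infty$, uniformly over Borel sets $A$. Suppose $B(Y)\neq\emptyset$ almost surely, and let $\varphi\ge 0$ be any Borel function. Then $N_B(Y,A_\varphi(\infty))$ is almost surely finite or almost surely infinite, according as $\int_1^\infty\min(\varphi(t),t)\,dt$ converges or diverges.*

**Corollary D.** *On every flat torus with $r$ marked points, at least $r^2/3$ of the $r^2$ bundles have $c_B(X)>0$. The constant $1/3$ cannot be replaced by one larger than $6/\pi^2$.*

Theorem A has no error term, and I do not prove its formula for all monotone $\varphi$. In Theorem C the power saving is proved only for the set of all saddle connections. On Veech surfaces it does not improve the explicit exponents of [KY].

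There are two main new ingredients. Lemma 4 reduces Theorem A to the case $\varphi(t)=1/t$ without any rate of equidistribution. In §5.3, a radial Hilbert transform makes the roughness of $A$ irrelevant. It takes over the role played in [KY] by the spectral theory of Eisenstein series.

## 2. Tools

Let $\ell(Y)$ be the length of the shortest saddle connection of $Y$. We use the following elementary fact throughout.

**(P)** A non-horizontal saddle connection persists, with its label, on nearby framed surfaces. Along a path in $\hat G$, its label is constant as long as it does not become horizontal.

**An auxiliary cover.** Choose a characteristic finite-index subgroup of $\pi_1(Y\setminus\Sigma)$ containing no simple loop around a puncture. One exists by residual finiteness. Let $q(Y)$ be the corresponding branched cover, rescaled to area one, with no labels or frame. All preimages of $\Sigma$ are true zeros, so $q$ maps $\hat{\mathcal H}$ to an ordinary stratum $\mathcal H'$.

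The saddle connections of $q(Y)$ are exactly the lifts of those of $Y$. Hence $\ell\circ q$ is a constant multiple of $\ell$, and $q$ is proper. The map $q$ is equivariant, and in period coordinates it is an injective linear map with real coefficients. Its fibres have bounded size, because $Y$ is a quotient of $q(Y)$ by a group of automorphisms.

We quote the following results about $\mathcal H'$.

**(Q1)** [EMi, EMM, CE] The orbit closure $M'$ of any $X'$ is the support of an ergodic $G$-invariant probability measure $\nu'$. In period coordinates, the cone over $M'$ is locally a finite union of subspaces $V+iV$, with $V$ real of a fixed dimension $d$. On these, the cone over $\nu'$ is in the Lebesgue class. For almost every $\theta$, the orbit $(g_tr_\theta X')_{t\ge0}$ equidistributes for $\nu'$.

**(Q2)** [EMM, Theorem 2.2 and Proposition 2.13] Let $Z$ be closed and $G$-invariant, let $X'\notin Z$, and let $\varepsilon>0$. There is a compact $K\subset\mathcal H'\setminus Z$ with $\operatorname{Leb}\{\theta\in[0,2\pi]:g_tr_\theta X'\notin K\}<\varepsilon$ for all large $t$. (The set $Z$ is a finite union of affine submanifolds; apply Markov's inequality to their Margulis functions.)

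**(Q3)** [EMa, Theorem 5.1] The number of saddle connections of length at most $L$ is $\ll_L\ell^{-10/9}$.

**(Q4)** [EMa, Lemma 7.5], [At, §2.3] For every large $\tau$ there are a rotation-invariant function $V\gg_\tau\ell^{-4/3}$ and a constant $b_\tau$ such that
$$\frac1{2\pi}\int_0^{2\pi}V(g_\tau r_\beta Y)\,d\beta\le C_0e^{-2\tau/3}V(Y)+b_\tau .$$
Also $V(gY)\le C_1V(Y)$ for $g$ in any fixed compact set. The constants $C_0,C_1$ do not depend on $\tau$.

The next three results hold for any ergodic $G$-invariant probability measure. They are used only for Theorem C.

**(Q5)** [ACM], [Bo, Theorem 1.4] There is $p>2$ such that $N(\cdot,A)\in L^p$ for every bounded Borel set $A$.

**(Q6)** [Do] The surfaces with two non-parallel saddle connections of length at most $\varepsilon$ have measure $O(\varepsilon^4)$.

**(Q7)** [AG]; see also [NRW]. There is $\kappa_0>0$ such that $|\operatorname{Cov}(F\circ g_t,F')|\ll e^{-\kappa_0t}\mathcal S(F)\mathcal S(F')$ for $t\ge0$, where $\mathcal S(F)=\|F\|_2+\|\partial_\theta F\|_2$.

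Statements (Q3)–(Q6) pull back to $\hat{\mathcal H}$ through $q$. So does (Q7) for functions that factor through $q$, such as sums over all saddle connections.

**Siegel–Veech constants of bundles.** Fix $B$, and let $\mathbb H$ be the open upper half-plane. Let $\Lambda^\pm(Y)$ be the multiset of holonomies of $B(Y)$ lying in $\pm\mathbb H$. For $f$ on $\mathbb H$ put $Sf(Y)=\sum_{v\in\Lambda^+(Y)}f(v)$.

Let $\nu$ be an ergodic invariant probability measure. Then $f\mapsto\int Sf\,d\nu$ is a measure on $\mathbb H$, locally finite by [EMa]. By (P) it is locally $G$-invariant. Since $\mathbb H$ is connected,
$$\int Sf\,d\nu=c^+\int_{\mathbb H}f\tag{1}$$
for some $c^+\ge0$. This is Veech's argument. Define $c^-$ likewise, and put $c_B=(c^++c^-)/2$. If $B$ contains all labels, then $c^+=c^-=c$. We treat only $\Lambda^+$ below, since the proofs for $\Lambda^-$ are identical.

## 3. An ergodic theorem for bundles

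Fix $X\in\hat{\mathcal H}$. Let $X'=q(X)$, with $M',\nu',d$ as in (Q1).

**Lemma 1.** *The orbit closure $M$ of $X$ is the support of a $\hat G$-invariant, $g_t$-ergodic probability measure $\nu$, determined by $M$, such that:*

*(a) the cone over $M$ is locally a finite union of subspaces $V+iV$ with $\dim V=d$, on which the cone over $\nu$ is in the Lebesgue class;*

*(b) if $E\subset M$ and $\nu(E)=0$, then $\nu'(qE)=0$;*

*(c) for almost every $\theta$, the orbit $(g_tr_\theta X)_{t\ge0}$ equidistributes for $\nu$.*

*Proof.* Put $\tilde\nu(E)=\int\#(E\cap q^{-1}Y')\,d\nu'(Y')$. This measure is finite and invariant, and $\tilde\nu(E)\asymp\nu'(qE)$. The cone over $q^{-1}M'$ is locally a finite union of subspaces $V+iV$ with $\dim V\le d$. Call those with $\dim V=d$ *sheets*. The cone over $\tilde\nu$ is equivalent to Lebesgue measure on the sheets.

The closure of $q^{-1}M'\setminus\operatorname{supp}\tilde\nu$ lies in the lower-dimensional pieces. Its image under $q$ is therefore closed, invariant and $\nu'$-null, so it does not contain $X'$. Thus $X\in\operatorname{supp}\tilde\nu$.

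By the Mautner phenomenon, $g_t$-invariant $L^2$ functions are invariant under the whole group. In particular $\nu'$ is $g_t$-ergodic, so every $g_t$-invariant set has integer $\tilde\nu$-measure. Hence $\tilde\nu$ has finitely many $g_t$-ergodic components $\nu_1,\dots,\nu_s$, each $\hat G$-invariant.

We use Hopf's argument to show that the index of the component is, almost everywhere, locally constant on each sheet. Choose disjoint compact sets $K_i$ with $\nu_i(K_i)>1/2$. Call a surface, or a rescaling of it, *$i$-typical* if its forward and backward orbits both visit $K_i$ with lower density greater than $1/2$.

Give the cone the continuous Finsler metric $\|\xi\|_Y=\sup_\gamma|\xi(\gamma)|/|\operatorname{hol}_Y\gamma|$ of [AGY], where $\gamma$ runs over saddle connections. The compact sets $[\frac12,2]\cdot K_i$ are at mutual distance greater than some $\delta>0$. In a sheet, take a small box $D_1+iD_2$ around a point of area one, in which all segments have length less than $\delta$.

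For $t\ge0$, the flow multiplies imaginary tangent vectors by $e^{-t}$, while $|g_tv|\ge e^{-t}|v|$ for all $v\in\mathbb R^2$. So it does not lengthen a segment with constant real part. If the endpoints of such a segment are $i$-typical and $j$-typical, they lie over $K_i$ and $K_j$ at some common positive time. Hence $i=j$. Negative times give the same conclusion for segments with constant imaginary part. By Fubini's theorem the index is almost everywhere constant on the box.

Choose $\nu=\nu_i$ whose support $M_0$ contains $X$. Then $M_0$ is locally a union of sheets. Distinct sheets meet in null sets, so $\nu$ is the normalized restriction of $\tilde\nu$ to $M_0$. This gives (a) and (b) for $M_0$.

Let $\theta$ be as in (Q1). Since $q$ is proper, the empirical measures of $r_\theta X$ are tight. Any limit $\mu$ is a $g_t$-invariant probability measure on $M_0$ with $q_*\mu=\nu'$. Thus $\mu(E)\le\nu'(qE)\le\tilde\nu(E)$. So $\mu$ is absolutely continuous with respect to $\nu$, and $\mu=\nu$ by ergodicity. This proves (c), and shows that $M_0=M$. ∎

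From now until the end of §4, $c^\pm$ and $c_B(X)$ are the constants of this measure $\nu$.

**Lemma 2.** *For every bounded interval $I$, we have $\sup_{t\ge0}\int_I\ell(g_tr_\theta X)^{-4/3}d\theta<\infty$. For almost every $\theta$,*
$$\limsup_{T\to\infty}\frac1T\int_0^T\ell(g_tr_\theta X)^{-5/4}dt<\infty .$$

*Proof.* We compare arcs with circles, as in [EMa, At]. Assume $|I|=1$, and take $\tau$ large with $e^{2\tau}$ an integer. Let $\mathcal F_n$ be the partition of $I$ into intervals of length $e^{-2n\tau}$. Let $U_n$ be the function equal, on each such interval, to the supremum of $V(g_{n\tau}r_\theta X)$ over it.

Let $t=n\tau$, $Y=g_tr_{\theta_0}X$ and $|u|\le e^{-2t}$. The entries of $g_tr_ug_{-t}$ are at most $1$ in absolute value, so $U_n(\theta_0)\asymp V(Y)$. We can write $g_tr_ug_{-t}=hr_\beta$, with $h$ lower triangular and bounded, and $\tan\beta=e^{2t}\tan u$. Then $d\beta/du\ge e^{2t}/2$.

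Since $g_\tau hg_{-\tau}$ is bounded independently of $\tau$, we have $V(g_{t+\tau}r_{\theta_0+u}X)\ll V(g_\tau r_\beta Y)$. All implied constants so far are independent of $\tau$. For $\tau$ large, (Q4) therefore gives
$$\mathbb E(U_{n+1}\mid\mathcal F_n)\le\tfrac14U_n+b .$$
Hence $\sup_n\mathbb EU_n<\infty$, which proves the first assertion.

Put $U_n'=U_n^{15/16}$. Jensen's inequality gives $\mathbb E(U'_{n+1}\mid\mathcal F_n)\le\frac12U_n'+b'$. The martingale differences $U'_{n+1}-\mathbb E(U'_{n+1}\mid\mathcal F_n)$ are bounded in $L^{16/15}$. By Chow's strong law for martingales, their averages tend to zero almost surely. Summing gives $\limsup n^{-1}\sum_{j\le n}U_j'\le2b'$. Since $\frac43\cdot\frac{15}{16}=\frac54$, the second assertion follows. ∎

**Lemma 3.** *For almost every $\theta$ and all rational $b>0$,*
$$\#\{(x,y)\in\Lambda^+(r_\theta X):\ |x|y<b,\ 1\le y\le R\}=(2bc^++o(1))\log R .$$

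*Proof.* Let $f$ be the indicator of $\{|x|y<b,\ 1\le y<e\}$, a set of area $2b$. We first show that $Sf$ is continuous on $M$ at $\nu$-almost every $Y$.

By (1) and Lemma 1(a), almost every $Y$ has these three properties:

* no vector of $\Lambda^+(Y)$ is a discontinuity point of $f$;
* $Y$ lies on only one sheet;
* any two parallel saddle connections of $Y$ remain parallel nearby in $M$.

For the last property, note that the determinant of two periods is a polynomial on a sheet. It vanishes identically or on a null set.

Let $Y_n\to Y$ in $M$. In view of (P), we need only show that saddle connections $\gamma_n$ of bounded length on $Y_n$ eventually come from saddle connections of $Y$. Identify $Y_n$ with $Y$ by piecewise affine maps whose bi-Lipschitz constants tend to $1$. Along a subsequence, $\gamma_n$ converges uniformly to a path $\gamma$, homotopic to $\gamma_n$ with fixed endpoints, whose length is $|\operatorname{hol}\gamma|$.

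Thus $\gamma$ is a chain of saddle connections pointing in one direction. The chain persists on $Y_n$ and still points in one direction, so it is a geodesic there. The flat metric is locally CAT(0), so a homotopy class of paths contains only one geodesic. The chain therefore equals $\gamma_n$ and has a single link. This proves continuity at $Y$.

By (Q3) and Lemma 2, $Sf$ is uniformly integrable for the empirical measures of almost every $r_\theta X$. Lemma 1(c) and (1) now give
$$\frac1T\int_0^TSf(g_tr_\theta X)\,dt\to2bc^+ .$$
We conclude as in [APT]. The integral $\int_0^Tf(g_t(x,y))\,dt$ lies in $[0,1]$. It equals $1$ if $|x|y<b$ and $e\le y\le e^T$. It vanishes unless $|x|y<b$ and $1\le y<e^{T+1}$. ∎

As a consequence,
$$c^+>0\iff\Lambda^+(X)\ne\emptyset .\tag{2}$$
Indeed, if $\Lambda^+(X)\neq\emptyset$, then $c^+>0$ by (P) and (1), because $X\in\operatorname{supp}\nu$. Conversely, if $c^+>0$, apply Lemma 3 with $\theta$ small. The long vectors it counts are nearly vertical, so by (P) they come from $\Lambda^+(X)$.

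A horizontal saddle connection keeps its label under a small counterclockwise rotation, and rotating $X$ does not change $M$. So (2) and its analogue for $\Lambda^-$ show that $c_B(X)>0$ if and only if $B(X)\ne\emptyset$.

## 4. Proofs of Theorems A and B

After rotating $X$, it suffices to treat $\theta\in\Theta=[-\frac14,\frac14]$. In this section $\varphi$ is nonincreasing and $t\varphi(t)$ is bounded, unless stated otherwise.

Fix a large $R_0$, and let $\Lambda=\{v\in\Lambda^+(X):|v|\ge R_0\}$. For $v\in\Lambda$, let $\theta_v\in(-\frac\pi2,\frac\pi2)$ be the angle for which $r_{\theta_v}v$ is vertical. Fix $a\ge1$ and put
$$\alpha_v=\arcsin\frac{\varphi(|v|)}{|v|},\qquad I_v=\{|\theta-\theta_v|<\alpha_v\},\qquad J_v=\{|\theta-\theta_v|<a|v|^{-2}\}.$$
Let $w_v=|I_v|/|J_v|=\alpha_v|v|^2/a$, and define
$$P_R=\sum_{v\in\Lambda,\ |v|\le R}1_{I_v},\qquad Q_R=\sum_{v\in\Lambda,\ |v|\le R}w_v1_{J_v}.$$
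By (P), for $\theta\in\Theta$,
$$N_B(r_\theta X,A_\varphi(R)\cap\mathbb H)=P_R(\theta)+O(1).\tag{3}$$
Put $\Lambda_n=\{v\in\Lambda:2^n\le|v|<2^{n+1}\}$ and $\psi_n=2^n\varphi(2^n)$. Monotonicity gives
$$\Phi(R)\le\sum_{1\le2^n\le R}\psi_n\le\psi_0+2\Phi(R).\tag{4}$$

**Lemma 4.** *If $\Phi(R)\ge1$, then $\|P_R-Q_R\|_{L^1(\mathbb R)}\ll\Phi(R)^{6/7}$, with a constant independent of $R$.*

*Proof.* Let $h_v=1_{I_v}-w_v1_{J_v}$. For $v\in\Lambda_n$, this function has integral zero, total variation $O(1)$, and $L^1$ norm $O(\psi_n4^{-n})$. It is supported in $\tilde J_v=\{|\theta-\theta_v|\le L4^{-n}\}$ for a fixed $L$.

Let $W_n(\theta)=\#\{v\in\Lambda_n:|\theta-\theta_v|\le3L4^{-n}\}$. For every $v$ counted here, $|g_{n\log2}r_\theta v|\le6L+2$. All the $W_n$ are supported in one bounded interval. So (Q3) and Lemma 2 give
$$\int W_n^{6/5}\ll1,\qquad\text{and hence}\qquad\#\Lambda_n\ll4^n.\tag{5}$$

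Let $H\ge1$. Call $v\in\Lambda_n$ *crowded* if more than $H$ elements $v'\in\Lambda_n$ satisfy $|\theta_{v'}-\theta_v|\le2L4^{-n}$. In that case $W_n>H$ on $\tilde J_v$. Therefore
$$\sum_{v\in\Lambda_n\text{ crowded}}1_{\tilde J_v}\le W_n1_{\{W_n>H\}}\le H^{-1/5}W_n^{6/5}.$$
So $\Lambda_n$ has $O(4^nH^{-1/5})$ crowded elements. By (4), crowded vectors contribute $O(H^{-1/5}\Phi(R))$ to $\|P_R-Q_R\|_1$.

Let $Z_n$ be the sum of $h_v$ over the uncrowded $v\in\Lambda_n$ with $|v|\le R$. No point lies in more than $H$ of the corresponding intervals $\tilde J_v$. The primitive of $h_v$ is supported in $\tilde J_v$, because $h_v$ has integral zero. Hence the compactly supported primitive of $Z_n$ is uniformly $O(H\psi_n4^{-n})$.

By (5), $Z_m$ has total variation $O(4^m)$. Integration by parts gives
$$\Big|\int Z_mZ_n\Big|\ll H\psi_n4^{m-n}\qquad(m\le n).$$
Summing, $\|\sum_nZ_n\|_2^2\ll H\Phi(R)$. The supports lie in a fixed bounded interval, so
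$$\|P_R-Q_R\|_1\ll H^{-1/5}\Phi(R)+(H\Phi(R))^{1/2}.$$
Take $H=\Phi(R)^{5/7}$. ∎

**Proof of Theorem A.** Take $a=1$. If $r_\theta v=(x,y)$, then $|x|y=\frac12|v|^2\sin(2|\theta-\theta_v|)$ for nearly vertical vectors. Apply Lemma 3 with $b=1$ and with $b\uparrow1$. For almost every $\theta\in\Theta$ we obtain
$$n(s):=\#\{v\in\Lambda:|v|\le e^s,\ \theta\in J_v\}=2c^+s+o(s).$$

The function $\psi(s)=e^s\varphi(e^s)$ is nonincreasing, and $\int_0^T\psi=\Phi(e^T)$. Given $\varepsilon>0$, we have $|n(s)-2c^+s|\le\varepsilon s+O(1)$. Partial summation gives
$$\Big|\int_0^T\psi\,dn-2c^+\Phi(e^T)\Big|\le\varepsilon\Big(T\psi(T)+\int_0^Ts\,|d\psi(s)|\Big)+O(1)=\varepsilon\Phi(e^T)+O(1).$$
Since $w_v\sim\psi(\log|v|)$, it follows that $Q_R/\Phi(R)\to2c^+$ almost everywhere on $\Theta$.

Choose $R_j$ with $\Phi(R_j)=j^{14}$. By Lemma 4, $\sum_j\|P_{R_j}-Q_{R_j}\|_1/\Phi(R_j)<\infty$. Hence $P_{R_j}/\Phi(R_j)\to2c^+$ almost everywhere. Since $P_R$ increases with $R$ and $\Phi(R_{j+1})/\Phi(R_j)\to1$, the limit holds along all $R$.

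Now use (3) and add the contribution of $\Lambda^-$. The positivity assertion was proved at the end of §3. ∎

**Proof of Theorem B.** If $\Phi(\infty)<\infty$, then $t\varphi(t)$ is bounded. By (4) and (5), $\sum_v|I_v|\ll\sum_n\psi_n<\infty$, and the Borel–Cantelli lemma applies.

Suppose $\Phi(\infty)=\infty$. Replacing $\varphi$ by $\min(\varphi,1/t)$ replaces $\psi_n$ by $\min(\psi_n,1)$, which preserves divergence. So we may assume that $t\varphi(t)$ is bounded. We may also assume $c^+>0$, the case $c^->0$ being identical.

The set $\Omega=\{Y\in M:\Lambda^+(Y)\neq\emptyset\}$ contains $X$ and is open in $M$. It is $\hat G$-invariant, by (2) applied to each $Y$. Hence $\nu(\Omega)=1$. By Lemma 1(b), the closed invariant set $q(M\setminus\Omega)$ is $\nu'$-null, so it does not contain $X'$.

Let $\varepsilon>0$. By (Q2) there is a compact $K\subset\Omega$ such that, for large $n$, the set
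$$\Theta_n=\{\theta\in\Theta:g_{n\log2}r_\theta X\in K\}$$
satisfies $|\Theta\setminus\Theta_n|<\varepsilon$. By (P) and compactness, there is an integer $k\ge1$ such that every $Y\in K$ has a vector $(x,y)\in\Lambda^+(Y)$ with $|x|<2^k$ and $2^{-k}<y<2^k$.

For $n\ge n_0$ and $\theta\in\Theta_n$, this gives $v\in\Lambda$ with
$$2^{n-k}<|v|<2^{n+k+1},\qquad|\theta-\theta_v|\le\tfrac\pi2\,2^{k-n}/|v| .$$
Take $a=2^{2k+2}$. Then $\theta\in J_v$ and $w_v\gg_k\psi_{n+k+1}$. A given $v$ arises for at most $2k+1$ values of $n$. So for some $\eta>0$,
$$Q_R\ge\eta\sum_{n\ge n_0,\ 2^{n+k+1}\le R}\psi_{n+k+1}1_{\Theta_n}.$$

By (4) and Markov's inequality, $Q_R\ge\frac\eta2\Phi(R)-O(1)$ outside a subset of $\Theta$ of measure at most $2\varepsilon$. By Lemma 4, $P_R\ge\frac\eta4\Phi(R)$ outside a subset of measure at most $2\varepsilon+o(1)$. Thus $\sup_RP_R$ is finite on a subset of $\Theta$ of measure at most $2\varepsilon$. Let $\varepsilon\to0$. ∎

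## 5. Proof of Theorem C

Now $\nu$ is any ergodic invariant probability measure, and $\mathbb E$ denotes integration against it.

### 5.1. The distribution of determinants

For functions $f,f'$ on $\mathbb H$, the push-forward of $f(v)f'(w)\,dv\,dw$ under $\det(v,w)$ has density
$$K_{f,f'}(\delta)=\iint f(v)\,f'\Big(\frac{v_1w_2-\delta}{v_2},w_2\Big)\frac{dv\,dw_2}{v_2}.\tag{6}$$
As in [ACM], there is an even measure $\rho$ on $\mathbb R\setminus\{0\}$ such that, for bounded Borel $f,f'$ with bounded support,
$$\mathbb E\sum_{\substack{v,w\in\Lambda^+(Y)\\ \det(v,w)\ne0}}f(v)f'(w)=\int K_{f,f'}\,d\rho .\tag{7}$$

To see this for bundles, write $(v,w)=(ge_1,\delta ge_2)$ with $g\in G$. For each sign of $\delta$, the matrix $g$ ranges over the connected open set $\{g_{21}>0,\ \delta g_{22}>0\}$. By (Q5), the left side of (7) defines a locally finite measure. By (P), this measure is locally invariant under left multiplication in $g$. For each sign, it is therefore the product of a measure in $\delta$ with Haar measure.

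Lebesgue measure is the product of $|\delta|\,d\delta$ with Haar measure, and comparing the two gives (7). Exchanging $v$ and $w$ shows that $\rho$ is even.

Put $E(D)=\rho((0,D])-(c^+)^2D$.

**Lemma 5.** *There is $\lambda\in(0,1)$ with $E(D)=O(D^\lambda)$ for $D\le1$. As $D\to\infty$, we have $E(D)=o(D)$. If $B$ contains all labels, then $E(D)=O(D^{1-\kappa_1})$ for $D\ge1$, for some $\kappa_1\in(0,1)$.*

*Proof. Small $D$.* Let $T=\{|x|<y<2\}$ and $0<\varepsilon\le1$. The triangle $T$ contains $\lfloor\varepsilon^{-2}\rfloor$ disjoint triangles with apex $0$, each a $G$-image of $\varepsilon T$. Invariance and (Q5) give $\mathbb E\,N(Y,\varepsilon T)^p\ll\varepsilon^2$.

By Hölder's inequality and (Q6), the expected number of non-parallel pairs in $\varepsilon T$ is $\ll\varepsilon^{4/p}\varepsilon^{4(1-2/p)}$. For $f=1_{\varepsilon T}$, scaling shows that $K_{f,f}\gg\varepsilon^2$ on $[0,\varepsilon^2]$. So (7) gives $\rho((0,\varepsilon^2])\ll\varepsilon^{2-4/p}$. Take $\lambda=1-2/p$.

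*Large $D$.* Let $D=e^t\ge1$ and $0<\eta<1/10$. Take a smooth bump $f\ge0$ of integral $1$, supported within $\eta$ of $(0,1)$, with $\|f\|_{C^1}\ll\eta^{-3}$.

Let $f_\pm(w)=\chi_\pm(w_1)\chi_0(w_2)$, where $\chi_0\ge0$ is a fixed smooth bump of integral $1$ on $[1,2]$. Choose smooth, compactly supported $0\le\chi_\pm\le1$ with integrals $2+O(\eta)$ and derivatives $O(\eta^{-1})$. We require that $\chi_+=1$ on $[-1-4\eta,1+4\eta]$ and is supported in $[-2,2]$, and that $\chi_-$ is supported in $[-1+3\eta,1-3\eta]$.

On the support of $f\circ g_t$ we have $|v_1|\le\eta/D$ and $|v_2/D-1|\le\eta$. So (6) gives
$$(1-\eta)D\,K_{f\circ g_t,f_-}\le1_{[-D,D]}\le(1+\eta)D\,K_{f\circ g_t,f_+}.$$

A surface has at most $\sum k_i$ saddle connections in any oriented direction. The vectors in the support of $f_\pm$ parallel to a vector in the support of $f\circ g_t$ fill an area $O(D^{-2})$. So parallel pairs contribute $O(\eta^{-3}D^{-2})$ to $\mathbb E[Sf(g_tY)Sf_\pm(Y)]$. By (1) and (7),
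$$\int K_{f\circ g_t,f_\pm}\,d\rho=2(c^+)^2+O(\eta+\eta^{-3}D^{-2})+\operatorname{Cov}((Sf)\circ g_t,Sf_\pm).$$

The flow is mixing by the Howe–Moore theorem. Letting $D\to\infty$ and then $\eta\to0$ gives $E(D)=o(D)$. If $B$ contains all labels, (Q5) and (Q7) bound the covariance by $O(\eta^{-4}D^{-\kappa_0})$. In that case take $\eta$ to be a small negative power of $D$. ∎

### 5.2. A bound for arbitrary sets

**Lemma 6.** *Let $f\in C_c^\infty(\mathbb H)$ with $0\le f\le1$ and $\int f=m$. For $0<b<1$,*
$$\int K_{f,f}(x)|x|^{-b}dx\ll_bm^{2-b}.$$

A bound of this kind is proved in [KY] using the Hardy–Littlewood–Sobolev inequality. Here is a direct proof.

*Proof.* Let hats denote Fourier transforms, and let $v^\perp=(-v_2,v_1)$. Then $\widehat K_{f,f}(\xi)=\int f(v)\hat f(\xi v^\perp)\,dv$. This is at most $m^2$ in absolute value. By Cauchy–Schwarz and Plancherel it is also $\ll\|f\|_2^2/|\xi|\le m/|\xi|$.

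The Fourier transform of $|x|^{-b}$ is a constant times $|\xi|^{b-1}$. So the integral is
$$\ll\int\min(m^2,m/|\xi|)\,|\xi|^{b-1}d\xi\ll m^{2-b}.\qquad∎$$

### 5.3. Smoothing by positivity

Let $\sigma=\rho-(c^+)^2d\delta$. For real $f\in C_c^\infty(\mathbb H)$, the sum of $|f(v)f(w)|$ over parallel pairs is at most $(\sum k_i)\sum_vf(v)^2$. Hence (1) and (7) give
$$\operatorname{Var}(Sf)=\int K_{f,f}\,d\sigma+O(\|f\|_2^2).\tag{8}$$
Lemma 5 gives only coarse information about $\sigma$, while $K_{f,f}$ may oscillate on very fine scales. We cancel those oscillations by adding a second variance.

The dilations $T_uf(v)=e^uf(e^uv)$ form a unitary group on $L^2(\mathbb H)$. A change of variables gives
$$K_{T_uf,\,T_{u'}f}(\delta)=K_{f,f}(e^{u+u'}\delta).\tag{9}$$

Fix a real even $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$, and let $\zeta$ be the distribution $\operatorname{p.v.}\chi(u)/(\pi u)$. Its Fourier transform is smooth and bounded, and equals $-i\operatorname{sgn}\xi+O(|\xi|^{-n})$ at infinity for every $n$. So $1+\hat\zeta^2$ decays rapidly. Writing $\delta_0$ for the Dirac mass, we conclude that
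$$\omega:=\delta_0+\zeta*\zeta\in C_c^\infty(\mathbb R).$$

Let $f^\sharp=\int T_uf\,\zeta(u)\,du$. This is a real function in $C_c^\infty(\mathbb H)$, and $\|f^\sharp\|_2\le\|\hat\zeta\|_\infty\|f\|_2$. By (9),
$$K_{f,f}(\delta)+K_{f^\sharp,f^\sharp}(\delta)=\int K_{f,f}(e^u\delta)\,\omega(u)\,du .$$
Add the identities (8) for $f$ and $f^\sharp$, and use $\operatorname{Var}(Sf^\sharp)\ge0$. Substituting $x=e^u\delta$ gives
$$\operatorname{Var}(Sf)\le C\|f\|_2^2+\int K_{f,f}(x)\,s(x)\,dx,\tag{10}$$
where, by integration by parts,
$$s(x)=\frac1{|x|}\int_0^\infty\omega\Big(\log\frac{|x|}\delta\Big)d\sigma(\delta)=\frac1{|x|}\int\omega'(u)\,E(|x|e^{-u})\,du .$$

By Lemma 5, for every $\varepsilon>0$ we have $|s(x)|\le\varepsilon+C_\varepsilon|x|^{\lambda-1}$. If $B$ contains all labels, then $|s(x)|\ll|x|^{\lambda-1}+|x|^{-\kappa_1}$.

Now let $0\le f\le1$ and $\int f=m$. Inserting these bounds into (10) and using Lemma 6 gives, respectively,
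$$\operatorname{Var}(Sf)\le Cm+\varepsilon m^2+C_\varepsilon m^{1+\lambda},\qquad\operatorname{Var}(Sf)\ll m+m^{1+\lambda}+m^{2-\kappa_1}.\tag{11}$$

### 5.4. Conclusion

Let $A\subset\mathbb H$ be a Borel set of finite area. Approximate $1_A$ in $L^1$ by functions $f_n\in C_c^\infty(\mathbb H)$ with $0\le f_n\le1$. By (1), $Sf_n\to S1_A$ in $L^1(\nu)$. Fatou's lemma extends (11) to $f=1_A$.

The same holds in $-\mathbb H$. By rotation invariance, almost no surface has a horizontal saddle connection. This proves both variance estimates in Theorem C, with $\kappa=\min(1-\lambda,\kappa_1)$.

For the almost sure statement in (i), put $m_j=j^{4/\kappa}$. Let $A_j^-$ and $A_j^+$ be the intersection and the union of those $A_R$ with $m_j\le|A_R|<m_{j+1}$, whenever there are any. These are Borel sets with areas in $[m_j,m_{j+1}]$. Chebyshev's inequality gives
$$\nu\big\{Y:\big|N(Y,A_j^\pm)-c|A_j^\pm|\big|>m_j^{1-\kappa/4}\big\}\ll j^{-2}.$$
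Also $m_{j+1}-m_j\ll m_j^{1-\kappa/4}$. The Borel–Cantelli lemma and the inclusions $A_j^-\subset A_R\subset A_j^+$ finish the proof of (i).

For the dichotomy in (ii), polar coordinates give $|A_\varphi(R)|\asymp\int_1^R\min(\varphi(t),t)\,dt$. The set $A_\varphi(R)$ is symmetric, so the mean of $N_B(Y,A_\varphi(R))$ is $c_B|A_\varphi(R)|$. The hypothesis and (1) give $c_B>0$.

If the integral converges, $N_B(Y,A_\varphi(\infty))$ has finite mean. If it diverges, $N_B(Y,A_\varphi(R))/|A_\varphi(R)|\to c_B$ in $L^2$, so the count is almost surely unbounded. ∎

## 6. Proof of Corollary D

On a torus, a label is just an ordered pair of marked points. By Theorem A, we must count the ordered pairs joined by a saddle connection.

Lift $\Sigma$ to the plane, and keep the $n=rL^2$ points in a half-open parallelogram made of $L\times L$ fundamental domains, where $L\ge2$. At most $rL\le2n/3$ of these points are collinear. Let $t_j$ be the number of lines containing exactly $j$ of them. Under this collinearity condition, Langer's inequality (see [dZ, Theorem 1.1]) states that $\sum_{j\ge2}jt_j\ge n(n+3)/3$.

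The number of ordered pairs of points that are consecutive on a line is therefore $\sum_{j\ge2}2(j-1)t_j\ge r^2L^4/3$. By convexity of the parallelogram, each such pair projects to a saddle connection. A given ordered pair of marked points accounts for at most $L^4$ of them. So at least $r^2/3$ bundles are nonempty.

For the upper bound, take $\mathbb R^2/(k\mathbb Z)^2$ with all $r=k^2$ integer points marked, and rescale it to area one. Before rescaling, the holonomies are the primitive integer vectors. Hence two marked points can be joined only if their difference has order exactly $k$ in $(\mathbb Z/k)^2$. There are $r^2\prod_{p\mid k}(1-p^{-2})$ such ordered pairs, the product being over primes. Along $k=j!$ this product tends to $6/\pi^2$. ∎

In particular, Marchese's bound $2r-1$ is not optimal for any $r\ge6$.
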